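\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[textwidth=15.2cm,textheight=23.2cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Sublinear equations without compactness]{Positive Solutions for Sublinear Equations:\\ a Sharp Replacement for Compactness of the Resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $-Lu=f(x,u)$, where $L$ generates an irreducible positive $C_0$-semigroup on $L^p$ over a $\sigma$-finite measure space. Klimsiak proved that the Br\'ezis--Oswald condition
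\[
\lambda_1(a_0)<0<\lambda_1(a_\infty)
\]
yields a strictly positive solution when the resolvent is compact. We determine all generators for which this implication holds. They are those for which the principal eigenvalue of a set tends to infinity as the measure of the set tends to zero. For the remaining generators we prove an existence theorem below a sharp threshold. The lower control on $f$ is also weakened.

When $f(x,y)/y$ is decreasing, we obtain necessity and uniqueness for two classes of problems with unbounded $a_0$. Some restriction is unavoidable: for the Dirichlet Laplacian in a ball of $\mathbb R^d$, $d\ge3$, both conclusions hold for arbitrary $a_0$ if and only if $p\ge 2d/(d+2)$.
\end{abstract}

\maketitle

\section{Introduction}

Br\'ezis and Oswald \cite{BO} showed that the solvability in positive functions of a sublinear Dirichlet problem for the Laplacian can be read off from the signs of two eigenvalues. These belong to the slopes of the nonlinearity at zero and at infinity. Klimsiak \cite{K} recently extended their criterion to
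\begin{equation}\label{eq}
-Lu=f(x,u)\quad\text{in }E,
\end{equation}
where $L$ is any generator of a positive semigroup on $L^p$ with compact positivity-improving resolvent, over a finite Lusin measure space. His results on necessity and uniqueness require the slope at zero to be bounded.

Two questions remain. Which operators obey the Br\'ezis--Oswald existence principle? Can the slope at zero be arbitrary in the uniqueness theorem, as it can in \cite{BO}? We answer the first question completely. The answer to the second is negative in general, and positive in two natural situations.

Let $(E,\mathcal A,m)$ be a $\sigma$-finite measure space and let $1\le p<\infty$. Let $L$ generate an irreducible positive $C_0$-semigroup on $L^p(E;m)$. After a shift we have $s(L)<0$, and we put $R=(-L)^{-1}$. As in \cite{K}, a solution is a function $u\in L^p$ with $u+Rf^-(\cdot,u)=Rf^+(\cdot,u)$. The nonlinearity satisfies conditions (F1)--(F3) of Section~\ref{s2}. The first of them reads
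\[
f(x,y)\le h(x)+b(x)y,\qquad h\in L^p,\quad b\in L^\infty .
\]

\subsection{Main results}
Set
\[
a_0(x):=\liminf_{y\to0^+}\frac{f(x,y)}y,\qquad
a_\infty(x):=\limsup_{y\to\infty}\frac{f(x,y)}y .
\]
For bounded $a$ let $\lambda_1(a):=-s(L+a)$. For unbounded $a$ this number is defined by truncation. Fix a probability measure $\nu$ equivalent to $m$, and put
\begin{equation}\label{Sigma}
\lambda_1(b;A):=\sup_{k\ge1}\lambda_1(b-k\one_{E\setminus A}),\qquad
\Sigma(b):=\lim_{\varepsilon\downarrow0}\ \inf_{\nu(A)<\varepsilon}\lambda_1(b;A).
\end{equation}
Thus $\lambda_1(b;A)$ is a Dirichlet eigenvalue of the set $A$, defined by penalization. The threshold $\Sigma(b)$ does not depend on the choice of $\nu$. The condition $\Sigma(0)=\infty$ is a qualitative Faber--Krahn inequality.

\medskip
\noindent\textbf{Main theorem.} Let $b\in L^\infty$.
\begin{enumerate}[(A)]
\item If $\Sigma(b)>0$, $f$ satisfies (F1)--(F3) with this $b$, and
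\[
\lambda_1(a_0\wedge b)<0<\lambda_1(a_\infty),
\]
then \eqref{eq} has a strictly positive solution.
\item If $\Sigma(b)\le0$, then there is an $f$ satisfying (F1)--(F3) with this $b$, with $a_0\equiv\infty$ and $\lambda_1(a_\infty)>0$, for which \eqref{eq} has no nonnegative solution.
\item The condition
\begin{equation}\label{BO}
\lambda_1(a_0)<0<\lambda_1(a_\infty)
\end{equation}
implies the existence of a strictly positive solution for every $f$ satisfying (F1)--(F3), with arbitrary $b$, if and only if $\Sigma(0)=\infty$.
\end{enumerate}
\medskip

A compact resolvent gives $\Sigma(0)=\infty$, and our condition (F3) is weaker than both lower controls used in \cite{K}. So (C) contains the existence results of that paper. It also covers the infinite-dimensional Ornstein--Uhlenbeck operator, whose resolvent is not compact. Part (A) applies, for instance, to the Laplacian on $\mathbb R^d$. The solution we construct is the largest one, and it is increasing in $f$.

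Suppose next that $f(x,y)/y$ is non-increasing in $y$, and strictly decreasing for $x$ in a set of positive measure. Under $\Sigma(b)>0$, Theorem~\ref{th.uniq} gives the necessity of \eqref{BO} and uniqueness in three cases:
\begin{itemize}
\item $a_0\le b$, which includes the result of \cite{K};
\item $\lambda_1(b)<0$ and the part of $f$ above $by$ is of power type, as for $f=\rho(x)y^\gamma+\lambda y-y^2$ with $\rho\ge0$ and $0<\gamma<1$;
\item $R$ is symmetric and functions in $L^p$ have finite energy, with no condition on $a_0$.
\end{itemize}
Theorem~\ref{th.ball} shows that for unrestricted $a_0$ both conclusions fail for the Laplacian in a ball whenever $p<2d/(d+2)$. This is exactly the range in which the finite energy condition fails. We do not characterize all pairs $(L,f)$ with unbounded $a_0$ for which uniqueness holds.

\subsection{Related literature}
The closest work is \cite{K}, from which we take the formulation of the problem and the notion of solution. Earlier, Arendt and Daners \cite{AD1} treated degenerate logistic equations for positive semigroups with smoothing properties. In \cite{AD2} they obtained equilibria between given sub- and supersolutions by monotone iteration, for quasi-increasing nonlinearities, with order continuity of the norm in place of compactness. Logistic equations for nonlocal diffusion on measure spaces are studied in \cite{CMS}.

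The threshold \eqref{Sigma} is modelled on Persson's formula \cite{P} and on the maximum principle for domains of small measure \cite{BNV}. Related substitutes for compactness are known in the linear theory: uniformly integrable operators \cite{Wu}, super Poincar\'e inequalities \cite{Wang}, and the spectral gap theorems of Lotz, Mart\'inez, Miclo and Gl\"uck (see \cite{G}). Condition (F3) is based on Voigt's regular absorption rates \cite{Vo}.

For pure powers, uniqueness results and the use of $u^{1-\gamma}$ go back to Br\'ezis and Kamin \cite{BK}; see \cite{GV,Ve} for integral kernels. Families of singular solutions caused by a Hardy potential are known for equations with power absorption \cite{CF}. Our counterexample adapts that mechanism to the present class of solutions.

\subsection{Proof strategy}
The proofs are analytic, and use neither a Markov process nor a Doob transform. The condition $\Sigma(b)>0$ bounds a subsolution of the linear equation in terms of its values outside a small set. Hence normalized subsolutions have nonzero weak limits. This gives the parts of Perron--Frobenius theory that we need, including continuity of $\lambda_1$ along monotone sequences.

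We then approximate $f$ from above by sup-convolutions, as Lepeltier and San Mart\'in \cite{LSM} did for backward stochastic equations. The approximate problems are solved by monotone iteration, and their solutions decrease. Continuity of $\lambda_1$ from above supplies an upper barrier. Continuity from below prevents the limit from vanishing.

\subsection{Organization of the paper}
Section~\ref{s2} fixes the hypotheses and proves a comparison lemma. Section~\ref{s3} treats singular potentials, and Section~\ref{s4} the principal eigenvalue. Part (A) is proved in Section~\ref{s5}, and parts (B) and (C) in Section~\ref{s6}. Section~\ref{s7} deals with necessity and uniqueness.

\section{Preliminaries}\label{s2}

We write $L^p=L^p(E;m)$, with norm $\|\cdot\|$ and positive cone $L^p_+$. Relations between functions hold almost everywhere. Positive means nonnegative, and $u\gg0$ means that $u$ is strictly positive a.e. We fix a function $\phi\in L^p$ with $\phi\gg0$.

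\begin{hypothesis}
The operator $L$ generates an irreducible positive $C_0$-semigroup $(T_t)$ on $L^p$, and $-\infty\le s(L)<0$.
\end{hypothesis}

The sign condition is a normalization, obtained by replacing $(L,f,b)$ with $(L-\kappa,f+\kappa y,b+\kappa)$. A function $\psi\in L^p_+$ is \emph{supermedian} if $T_t\psi\le\psi$ for all $t\ge0$. An example is $R\phi\gg0$.

We use the following standard facts; see \cite[Sections 3.11 and 5.3]{ABHN} and \cite{BKR}. Let $a\in L^\infty$.
\begin{itemize}
\item The operator $L+a$ generates an irreducible positive semigroup. By Weis's theorem its growth bound is $s(L+a)=-\lambda_1(a)$.
\item The number $\lambda_1(a)$ is non-increasing in $a$. It is strictly positive if and only if $-L-a$ has a bounded positive inverse, which we denote by $G_a$.
\item The operator $G_a$ is positivity improving and increasing in $a$, and
\begin{equation}\label{res}
G_{a'}-G_a=G_{a'}(a'-a)G_a=G_a(a'-a)G_{a'} .
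\end{equation}
\item If $\lambda_1(a)<\infty$, then $\|G_{a-\beta}\|\to\infty$ as $\beta\downarrow-\lambda_1(a)$.
\end{itemize}
In particular $R=G_0$.

For measurable $a$ bounded above put $\lambda_1(a):=\sup_k\lambda_1(a\vee(-k))$. For arbitrary measurable $a$ put $\lambda_1(a):=\inf_k\lambda_1(a\wedge k)$. These definitions agree with those of \cite{K}. If $a$ is bounded above and $\lambda_1(a)>0$, let $G_a$ be the decreasing strong limit of $G_{a\vee(-k)}$. Then
\begin{equation}\label{down}
0\ge a_n\downarrow a\quad\Longrightarrow\quad G_{a_n}\to G_a\ \text{ strongly}.
\end{equation}
Indeed, $G_a\le G_{a_n}\le G_{a_n\vee(-k)}$, and \eqref{res} allows us to let first $n$ and then $k$ tend to infinity.

Every positive operator on $L^p$ extends by monotone limits to measurable functions with values in $[0,\infty]$. The extension is additive, and it satisfies the monotone convergence theorem, Fatou's lemma and the dominated convergence theorem. We write
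\[
-Lu=F\qquad\text{if}\qquad R|F|\in L^p\ \text{ and }\ u=RF^+-RF^- .
\]
A \emph{positive solution} of \eqref{eq} is a function $u\in L^p_+$ with $-Lu=f(\cdot,u)$.

For measurable $W\ge0$ set $D(W):=R-G_{-W}$.

\begin{definition}
A measurable function $V:E\to[0,\infty)$ is \emph{regular} if $D(W_n)\to0$ strongly whenever $0\le W_n\le V$ and $W_n\to0$ a.e.
\end{definition}

\begin{hypothesis}
The function $f:E\times[0,\infty)\to\mathbb R$ is measurable in $x$ and satisfies:
\begin{enumerate}
\item[(F1)] $f(x,y)\le h(x)+b(x)y$ for some $h\in L^p_+$ and $b\in L^\infty$;
\item[(F2)] $f(x,\cdot)$ is continuous;
\item[(F3)] there is a supermedian $\psi\gg0$ such that, for every $M>0$, the function
\[
V_M(x):=\sup_{0<y\le M\psi(x)}f^-(x,y)/y
\]
is regular.
\end{enumerate}
\end{hypothesis}

These conditions imply $f(x,0)\ge0$ and $a_\infty\le b$. Also
\[
\lambda_1(b)\le\Sigma(b),\qquad \Sigma(b+t)=\Sigma(b)-t\quad(t\in\mathbb R),
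\]
and $\Sigma$ is non-increasing. So $\Sigma(0)=\infty$ implies $\Sigma(b)=\infty$ for every $b\in L^\infty$.

\begin{lemma}\label{comp}
Let $-Lu=F$, and let $a$ be real valued and bounded above, with $\lambda_1(a)>0$.
\begin{enumerate}[\rm(i)]
\item If $a$ is bounded, then $G_a|F|\in L^p$ and $u=G_a(F-au)$.
\item Let $u\ge0$ and $g\in L^p$. If $F\le au+g$, then $u\le G_ag$. If $F\ge au+g$, then $u\ge G_ag$.
\end{enumerate}
\end{lemma}
\begin{proof}
The identity $G_a\xi=R\xi+G_a(aR\xi)$ extends by monotone convergence from $\xi\in L^p_+$ to $\xi=F^\pm$. Subtraction gives (i).

For (ii), apply (i) to $a_k:=a\vee(-k)$ with $k$ large. In the first case $F-a_ku\le g$. In the second,
\[
F-a_ku\ge g-(|F|+|g|)\one_{\{a<-k\}} .
\]
Let $k\to\infty$, using dominated convergence and the fact that $G_{a_k}$ decreases.
\end{proof}

The convexity of the spectral bound in the next lemma is due to Kato \cite{Ka}.

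\begin{lemma}\label{holder}
Let $a,c$ be bounded above, let $0<t<1$, and set $a_t:=(1-t)c+ta$. Then
\[
\lambda_1(a_t)\ge(1-t)\lambda_1(c)+t\lambda_1(a).
\]
If $a,c\le0$, then $G_{a_t}g\le(G_cg)^{1-t}(G_ag)^t$ for $g\in L^p_+$.
\end{lemma}
\begin{proof}
By truncation we may assume that $a$ and $c$ are bounded. Every positive operator $S$ satisfies H\"older's inequality $S(\xi^{1-t}\eta^t)\le(S\xi)^{1-t}(S\eta)^t$. Trotter's formula therefore gives
\[
e^{\tau(L+a_t)}g\le\big(e^{\tau(L+c)}g\big)^{1-t}\big(e^{\tau(L+a)}g\big)^t,\qquad \tau\ge0 .
\]
Comparing growth bounds proves the first claim. Integration in $\tau$ and H\"older's inequality prove the second.
\end{proof}

\section{Regular potentials}\label{s3}

For bounded $W\ge0$ we have $D(W)=G_{-W}WR=RWG_{-W}$. Two consequences are
\begin{align}
0\le G_a-G_{a-W}&\le D(W)&&(a\le0),\label{sub}\\
G_{-W}(WRg)&\le Rg&&(g\in L^p_+).\label{pot}
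\end{align}
For bounded $a$ and $W$, the first follows from $G_aWG_{a-W}\le RWG_{-W}$, and the second from $D(W)\le R$. By \eqref{down} and monotone convergence, both extend to unbounded $a$ and $W$. In particular,
\begin{equation}\label{add}
0\le D(W+W')-D(W')\le D(W).
\end{equation}

\begin{lemma}\label{reg}
\begin{enumerate}[\rm(i)]
\item Bounded positive functions are regular. Sums and positive minorants of regular functions are regular.
\item If $V$ is regular, then $G_{-V}$ is positivity improving.
\item If $a_n\uparrow a\le0$ and $a_1^-$ is regular, then $G_{a_n}\to G_a$ strongly.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For bounded functions use $D(W)\le RWR$. If $W_n\le V+V'$, write $W_n=W_n\wedge V+(W_n-V)^+$ and use \eqref{add}.

(ii) Let $0\ne g\in L^p_+$. By Lemma~\ref{holder}, $G_{-tV}g$ vanishes wherever $G_{-V}g$ does. On the other hand, $G_{-tV}g\to Rg\gg0$ as $t\downarrow0$.

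(iii) By \eqref{sub}, $0\le G_a-G_{a_n}\le D(a-a_n)$.
\end{proof}

\begin{lemma}\label{F3}
Let $\psi\gg0$ be supermedian.
\begin{enumerate}[\rm(i)]
\item If $V:E\to[0,\infty)$ and $R(V\psi)<\infty$ a.e., then $V$ is regular.
\item If \textup{(F3)} holds with $\psi$ and $0\ne g\in L^p_+$, then
\[
V^g:=\sup_{0<y\le Rg}f^-(\cdot,y)/y
\]
is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $I-G_{-1}$ is invertible, $R(I-G_{-1})=G_{-1}$, and $G_{-1}\psi\le\psi$. Hence the functions $\xi\in L^p$ satisfying $|R\xi|\le C\psi$ for some $C$ are dense. Since $0\le D(W)\le R$, it suffices to test convergence on such $\xi$. For bounded $W$,
\begin{equation}\label{test}
|D(W)\xi|\le C\,G_{-W}(W\psi).
\end{equation}

(i) Let $W_n\le V$ and $W_n\to0$. By \eqref{test} and truncation, $|D(W_n)\xi|\le CR(W_n\psi)$, which tends to zero a.e. Also $|D(W_n)\xi|\le R|\xi|$, so the convergence holds in norm.

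(ii) On $A_M:=\{Rg\le M\psi\}$ we have $V^g\le V_M$. In particular $V^g$ is finite. Let $W_n\le V^g$ and $W_n\to0$. Since $\psi\le Rg/M$ outside $A_M$, \eqref{test}, \eqref{pot} and truncation give
\[
|D(W_n\one_{E\setminus A_M})\xi|\le CM^{-1}Rg .
\]
By \eqref{add},
\[
|D(W_n)\xi|\le CM^{-1}Rg+D(W_n\one_{A_M})|\xi| .
\]
Let $n\to\infty$, and then $M\to\infty$.
\end{proof}

\begin{remark}
Condition (F3) of \cite{K} says that every $V_M$ is bounded. Condition (F3$'$) of \cite{K} gives $V_M\le C+F_M/\psi$ with $F_M\in L^p_+$. By Lemmas~\ref{reg}(i) and \ref{F3}(i), each of them implies our (F3).

Some condition of this kind is needed. The Dirichlet problem $-u''=1-u/|x|$ in $(-1,1)$ satisfies (F1), (F2) and \eqref{BO}. A positive solution would be $C^1$, with $u/|x|$ locally integrable. Hence $u(0)=u'(0)=0$, and then $u''<0$ near $0$, which is impossible.
\end{remark}

\section{The principal eigenvalue without compactness}\label{s4}

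Throughout this section, $b\in L^\infty$ and $\Sigma(b)>0$. We begin with a maximum principle on small sets.

\begin{lemma}\label{small}
There is $\varepsilon_0>0$ with the following property. For every set $A$ with $\nu(A)<\varepsilon_0$ and every sufficiently large $\alpha$, there is a positive operator $S$ on $L^p$ such that, for $w,g\in L^p_+$,
\[
w\le G_{b-\alpha}(\alpha w+g)\quad\Longrightarrow\quad w\le S(\alpha\one_{E\setminus A}w+g).
\]
\end{lemma}
\begin{proof}
Choose $\varepsilon_0$ such that $\lambda_1(b;A)>0$ whenever $\nu(A)<\varepsilon_0$. For large $\alpha$, the potential $c:=b-\alpha\one_{E\setminus A}$ satisfies $\lambda_1(c)>0$. Put $S:=G_c$ and $z:=G_{b-\alpha}(\alpha w+g)\ge w$. Then
\[
(-L-c)z=\alpha\one_{E\setminus A}w+g+\alpha\one_A(w-z)\le\alpha\one_{E\setminus A}w+g .
\]
Now apply $S$.
\end{proof}

\begin{lemma}\label{weak}
Let $w_n,g_n\in L^p_+$, with $\|w_n\|=1$ and $g_n\to g$ in norm. Suppose that
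\[
w_n\le G_{b-\alpha}(\alpha w_n+g_n)\qquad\text{for all $n$ and all }\alpha>\|b\|_\infty .
\]
Then a subsequence of $(w_n)$ converges weakly. If $g=0$, its limit is nonzero.
\end{lemma}
\begin{proof}
For $p>1$ the first claim follows from reflexivity. For $p=1$ we use the subsequence splitting lemma \cite[Section 5.2]{AK}, after a change of density. It states that a bounded sequence in $L^1$ has a subsequence $(w_n)$, and pairwise disjoint sets $B_n$, such that $(\one_{E\setminus B_n}w_n)$ is relatively weakly compact. Apply Lemma~\ref{small} to $A=\bigcup_{n\ge N}B_n$ with $N$ large. For $n\ge N$ we get
\[
0\le w_n\le S(\alpha\one_{E\setminus B_n}w_n+g_n).
\]
The right-hand side is relatively weakly compact. By the Dunford--Pettis theorem, so is $(w_n)$.

Suppose now that $g=0$ and $w_n\rightharpoonup0$. Since $w_n\ge0$, it follows that $w_n\to0$ in $\nu$-measure. Passing to a subsequence, we may assume $\nu(w_n>\phi/n)\le2^{-n}$. Apply Lemma~\ref{small} to $A=\bigcup_{n\ge N}\{w_n>\phi/n\}$ with $N$ large. This gives $w_n\le S(\alpha\phi/n+g_n)\to0$, contradicting $\|w_n\|=1$.
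\end{proof}

Let $a$ be bounded above. We call $w\in L^p_+$ \emph{$a$-submedian} if $w\le\alpha G_{a-\alpha}w$ for all large $\alpha$. We call it \emph{$a$-supermedian} if the reverse inequality holds for all large $\alpha$. Let $a$ be real valued, $u\ge0$ and $-Lu=F$. By Lemma~\ref{comp}, $u$ is $a$-submedian if $F\le au$, and $a$-supermedian if $F\ge au$.

\begin{proposition}\label{PF}
Let $a\le b$.
\begin{enumerate}[\rm(i)]
\item A nonzero $a$-submedian function exists if and only if $\lambda_1(a)\le0$.
\item If $a_n\in L^\infty$, $b\ge a_n\downarrow a$ and $\lambda_1(a_n)\le0$ for all $n$, then $\lambda_1(a)\le0$.
\end{enumerate}
Assume in addition that $a^-$ is regular.
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{2}
\item If $v\ne0$ is $a$-supermedian, then $v\gg0$, and every $a$-submedian function is a multiple of $v$.
\item A nonzero $a$-supermedian function exists if and only if $\lambda_1(a)\ge0$.
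\item If $a_n\uparrow a$, $a_1^-$ is regular and $\lambda_1(a_n)\ge0$ for all $n$, then $\lambda_1(a)\ge0$.
\item If $a\le a'\le b$ and $\lambda_1(a)\le0\le\lambda_1(a')$, then $a=a'$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Proof of (i) and (ii).} Suppose that $w$ is $a$-submedian and $\lambda_1(a)>0$. Choose a bounded $c\ge a$ with $\lambda_1(c)>0$. For large $\alpha$, the function $z:=\alpha G_{c-\alpha}w$ satisfies $z\ge w$ and $(-L-c)z=\alpha(w-z)\le0$. Hence $z\le0$ and $w=0$.

Now let $(a_n)$ be as in (ii). Choose $\beta_n>-\lambda_1(a_n)\ge0$ with $\|G_{a_n-\beta_n}\|>n$. Then there are $g_n\ge0$ with $\|g_n\|\le1/n$ such that $w_n:=G_{a_n-\beta_n}g_n$ has norm one. Since $(-L-a_n)w_n\le g_n$, we have
\[
w_n\le G_{a_j-\alpha}(\alpha w_n+g_n)\le G_{b-\alpha}(\alpha w_n+g_n),\qquad j\le n,\quad\alpha>\|b\|_\infty .
\]
By Lemma~\ref{weak}, a subsequence has a weak limit $w\ne0$, and $w\le\alpha G_{a_j-\alpha}w$ for all $j$. By \eqref{down}, $w$ is $a$-submedian. This proves (ii). Taking $a_n=a\vee(-n)$ for large $n$ completes the proof of (i).

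\emph{Proof of (iii).} Lemma~\ref{reg}(ii) gives $v\gg0$. Let $w\ne0$ be $a$-submedian. The function $z:=(w-Mv)^+$ satisfies $z\le\alpha G_{b-\alpha}z$ for large $\alpha$. It vanishes outside $\{w>Mv\}$, and this set has $\nu$-measure less than $\varepsilon_0$ for large $M$. By Lemma~\ref{small}, $z=0$ for such $M$.

Let $t>0$ be the least number with $w\le tv$. The function $tv-w$ is $a$-supermedian. If it were nonzero, the preceding argument would give $w\le M(tv-w)$ for some $M$. Then $w\le\frac{M}{M+1}tv$, contradicting the choice of $t$.

\emph{Proof of (iv) and (v).} Let $v\ne0$ be $a$-supermedian, and suppose $\lambda_1(a)<0$. Apply (i) to $a-\theta$ with $\theta>0$ small. We obtain a positive $w\ne0$ with $w\le(\alpha-\theta)G_{a-\alpha}w$ for large $\alpha$. By (iii), $w$ is a multiple of $v$. Hence $w\le(1-\theta/\alpha)w$, which is absurd.

It remains to construct a nonzero $a$-supermedian function under the assumptions of (v), where $a_n=a$ is allowed. Choose $k_n\ge\|b\|_\infty$ such that $c_n:=(a_n\vee(-k_n))-1/n$ satisfies $\lambda_1(c_n)>0$. Put $w_n:=t_nG_{c_n}\phi$, with $t_n>0$ chosen so that $\|w_n\|=1$. For $j\le n$ and $\alpha>\|b\|_\infty$,
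\[
G_{a_j-1/j-\alpha}(\alpha w_n+t_n\phi)\le w_n\le G_{b-\alpha}(\alpha w_n+t_n\phi).
\]
The left inequality with $j=1$, together with Lemma~\ref{reg}(ii), shows that $(t_n)$ is bounded. By Lemma~\ref{weak}, along a subsequence $t_n\to t$ and $w_n\rightharpoonup w$. Hence
\[
w\ge G_{a_j-1/j-\alpha}(\alpha w+t\phi)\qquad\text{for all }j.
\]
If $w=0$, then $t=0$, contrary to Lemma~\ref{weak}. So $w\neq0$, and Lemma~\ref{reg}(iii) shows that $w$ is $a$-supermedian.

\emph{Proof of (vi).} By (i), there is a nonzero $a$-submedian function $w$, and it is also $a'$-submedian. By (iv) and (iii) applied to $a'$, $w$ is strictly positive and $a'$-supermedian. Thus $G_{a'-\alpha}w\le G_{a-\alpha}w$ for large $\alpha$. On the other hand, with $\theta:=(a'-a)\wedge1$, \eqref{res} and \eqref{down} give
\[
G_{a'-\alpha}w-G_{a-\alpha}w\ge G_{a+\theta-\alpha}w-G_{a-\alpha}w\ge G_{a-\alpha}(\theta\,G_{a-\alpha}w).
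\]
Since $G_{a-\alpha}$ is positivity improving, $\theta=0$.
\end{proof}

\section{Main result: existence}\label{s5}

The inequality at infinity alone produces a largest positive solution, which may be zero.

\begin{proposition}\label{max}
Assume \textup{(F1)--(F3)}, $\Sigma(b)>0$ and $\lambda_1(a_\infty)>0$. Then \eqref{eq} has a positive solution $u_f$ with the following properties.
\begin{enumerate}[\rm(i)]
\item If $w\ge0$ and $-Lw=F\le f(\cdot,w)$, then $w\le u_f$.
\item There are $g\in L^p_+$ and $u_n\in\mathcal D(L)$ such that $0\ll u_n\le Rg$, $u_n\downarrow u_f$ and $-Lu_n\ge f(\cdot,u_n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1. An upper barrier.} Fix $k\ge\|b\|_\infty$ with $\lambda_1(a_\infty\vee(-k))>0$. Put $H:=h+\phi$ and
\[
b_j(x):=(-k)\vee\sup_{y>0}\frac{f(x,y)-jH(x)}y,\qquad j\ge1 .
\]
Then $-k\le b_j\le b$. Since $H\gg0$ and $f(x,\cdot)$ is locally bounded, $b_j\downarrow a_\infty\vee(-k)$. By Proposition~\ref{PF}(ii), we can fix $j$ with $\lambda_1(b_j)>0$. We have $f\le jH+b_jy$. Set
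\[
\bar u:=(j+1)G_{b_j}H,\qquad g:=(j+1)H+k\bar u ,
\]
so that $\bar u\le Rg$. By Lemma~\ref{comp}, every $w$ as in (i) satisfies $w\le\bar u$.

\textbf{Step 2. Approximation.} For integers $n>k$ let
\[
f_n(x,y):=\sup_{0\le z\le y}\big[f(x,z)-n(y-z)\big]+H(x)/n .
\]
The function $f_n(x,y)+ny$ is continuous and non-decreasing in $y$, and it is at least $H/n$. Moreover, $f_n\le(j+1)H+b_jy$ and $f_n\downarrow f$. By Dini's theorem, this convergence is locally uniform in $y$.

It follows that
\[
\Phi_nw:=G_{-n}\big(f_n(\cdot,w)+nw\big)
\]
is an increasing map of the order interval $[0,\bar u]$ into itself. Its iterates starting from $\bar u$ decrease to a fixed point $u_n\gg0$. This fixed point dominates every $w\in[0,\bar u]$ with $w\le\Phi_nw$. We have $u_n\in\mathcal D(L)$ and
\[
-Lu_n=F_n:=f_n(\cdot,u_n)\ge f(\cdot,u_n).
\]
By Lemma~\ref{comp}(i), the inequality $w\le\Phi_nw$ holds for $w=u_{n+1}$ and for every $w$ as in (i). Thus $u_n$ decreases to a function $u_f$, and (i) and (ii) hold.

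\textbf{Step 3. Passage to the limit.} We have $F_n\to F:=f(\cdot,u_f)$ a.e. and $F_n^+\le g$. Hence $RF_n^+\to RF^+$ in $L^p$. Let $V:=V^g$, which is regular by Lemma~\ref{F3}(ii). Then
\[
F_n^-\le VRg,\qquad F^-\le VRg .
\]

For bounded $W\ge0$ we have $D(W)F_n=G_{-W}(Wu_n)\ge0$. By truncation, $D(\varepsilon V)F_n\ge0$ for every $\varepsilon>0$. Therefore
\[
D(\varepsilon V)F_n^-\le D(\varepsilon V)g ,
\]
and by Fatou's lemma the same bound holds for $F^-$. Put $\xi_n:=|F_n^--F^-|$. Then
\[
R\xi_n\le G_{-\varepsilon V}\xi_n+2D(\varepsilon V)g .
\]
By \eqref{pot}, $G_{-\varepsilon V}(VRg)\le\varepsilon^{-1}Rg$. So the first term on the right tends to zero in $L^p$ as $n\to\infty$, by dominated convergence. The second tends to zero as $\varepsilon\to0$, because $V$ is regular. Thus $RF^-\in L^p$ and $RF_n^-\to RF^-$, which gives $-Lu_f=F$.
\end{proof}

\begin{theorem}\label{th.ex}
Assume \textup{(F1)--(F3)} and $\Sigma(b)>0$. If
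\[
\lambda_1(a_0\wedge b)<0<\lambda_1(a_\infty),
\]
then the largest positive solution $u_f$ of \eqref{eq} is strictly positive. If $f\le\hat f$ and both functions satisfy these assumptions, then $u_f\le u_{\hat f}$.
\end{theorem}
\begin{proof}
Take $u_n$ and $g$ from Proposition~\ref{max}(ii), and put
\[
c_n:=b\wedge\inf_{0<y\le u_n}f(\cdot,y)/y .
\]
Since $c_n^-\le V^g+\|b\|_\infty$, the function $c_n^-$ is regular. Since $-Lu_n\ge c_nu_n$, Proposition~\ref{PF}(iv) gives $\lambda_1(c_n)\ge0$.

If $u_f=0$, then $c_n\uparrow a_0\wedge b$. Proposition~\ref{PF}(v) then gives $\lambda_1(a_0\wedge b)\ge0$, a contradiction. So $u_f\ne0$. Since $f(\cdot,u_f)\ge-V^gu_f$, Lemmas~\ref{comp} and \ref{reg}(ii) yield
\[
u_f\ge G_{-V^g-1}u_f\gg0 .
\]
The last assertion follows from Proposition~\ref{max}(i).
\end{proof}

The hypothesis on $\Sigma$ can be checked as follows.

\begin{proposition}\label{crit}
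Let $b,b',c\in L^\infty$, with $c\ge0$ and $b\le b'+c$. If $\|c\one_AR\|\to0$ as $\nu(A)\to0$, then $\Sigma(b)\ge\lambda_1(b')$. In particular, $\Sigma(0)=\infty$ if $\|\one_AR\|\to0$ as $\nu(A)\to0$, and hence whenever $R$ is compact.
\end{proposition}
\begin{proof}
Let $\lambda<\lambda_1(b')$ and $G:=G_{b'+\lambda}=R(I+(b'+\lambda)G)$. For small $\nu(A)$ we have $\|c\one_AG\|<1$. Then $G\sum_{i\ge0}(c\one_AG)^i$ is a positive inverse of $-L-b'-\lambda-c\one_A$. Hence
\[
\lambda_1(b;A)\ge\lambda_1(b'+c\one_A)>\lambda .
\]
For the second assertion take $b=0$, $b'=-j$, $c=j$, and let $j\to\infty$.
\end{proof}

\begin{example}
(a) Let $L+1$ be the Ornstein--Uhlenbeck operator on $\mathbb R^{\mathbb N}$ with the product Gaussian measure, and let $1<p<\infty$. All coordinate functions are eigenfunctions with the same eigenvalue, so $R$ is not compact. By Nelson's theorem \cite{N}, for each $t>0$ the operator $T_t$ maps $L^p$ boundedly into $L^r$ for some $r>p$. H\"older's inequality gives $\|\one_AT_t\|\to0$ as $m(A)\to0$. Integrating in $t$, we get $\|\one_AR\|\to0$. Thus $\Sigma(0)=\infty$.

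(b) Let $L=\Delta-1$ on $L^p(\mathbb R^d)$. The operator $\one_BR$ is compact for every ball $B$. Hence $\Sigma(b)\ge1-\limsup_{|x|\to\infty}b(x)$.
\end{example}

\begin{remark}
When $\Sigma(b)$ is finite, $a_0\wedge b$ cannot be replaced by $a_0$ in Theorem~\ref{th.ex}. On $L^2(\mathbb R)$ take $Lu=u''-3u'-u$, $f=\min\{2y,e^{-x^2}\}$ and $b=0$. Then $\Sigma(0)\ge1$, $\lambda_1(a_0)=-1$ and $\lambda_1(a_\infty)=1$. Let $u$ be a positive solution. The bound $u\le R(e^{-x^2})$ shows that $z:=e^{-3x/2}u$ vanishes at $\pm\infty$. Also $-z''+\frac{13}4z\le2z$. The maximum principle gives $z=0$.
\end{remark}

\section{Main result: optimality of the threshold}\label{s6}

\begin{theorem}\label{th.sharp}
Let $b\in L^\infty$ and $\Sigma(b)\le0$, and put $K:=\|b\|_\infty+1$. There are $h\in L^p$ with $h\gg0$ and a measurable $\rho:E\to[0,\infty)$ such that \eqref{eq} has no positive solution for
\[
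f(x,y):=h(x)+b(x)y-K\,(y-\rho(x))^+ .
\]
This function satisfies \textup{(F1)--(F3)} with bounded $V_M$. It is concave and globally Lipschitz in $y$, and $f(x,y)/y$ is strictly decreasing. Moreover, $a_0\equiv\infty$ and $\lambda_1(a_\infty)>0$.
\end{theorem}
\begin{proof}
The listed properties hold for every choice of $h\gg0$ and $\rho$; note that $a_\infty=b-K\le-1$.

Choose sets $B_i$ with $\nu(B_i)<2^{-i}$ and $\lambda_1(b;B_i)<1/i$. Put
\[
A_n:=\bigcup_{i\ge n}B_i,\qquad c_n:=b-K\one_{E\setminus A_n}.
\]
Then $\lambda_1(c_n)\le\lambda_1(b;A_n)\le0$, and almost every point belongs to only finitely many $A_n$.

Let $\kappa:=2K$, so that $c_n+\kappa\ge0$. Define positive operators by
\[
S_{n,0}:=0,\qquad S_{n,i+1}:=G_{-\kappa}\big(I+(c_n+\kappa)S_{n,i}\big).
\]
They increase with $i$, being the partial sums of the Neumann series for $(-L-c_n)^{-1}$. If their norms were bounded in $i$, they would converge strongly to a positive inverse of $-L-c_n$. This is excluded by $\lambda_1(c_n)\le0$. So there are $i_n$ and $h_n\ge0$ such that
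\[
\|h_n\|\le2^{-n},\qquad z_n:=S_{n,i_n}h_n,\qquad\|z_n\|\ge n .
\]
Define $h:=\phi+\sum_nh_n$ and $\rho:=\sup_n\one_{A_n}z_n$. The function $\rho$ is finite a.e. Considering $A_n$ and its complement separately, we find
\begin{equation}\label{low}
f(x,y)\ge h_n(x)+c_n(x)y\qquad\text{for }0\le y\le z_n(x).
\end{equation}

Suppose that $u$ is a positive solution. Then $u=G_{-\kappa}(f(\cdot,u)+\kappa u)$, and $f(x,y)+\kappa y$ is non-decreasing in $y$. By \eqref{low} and induction on $i$, we get $u\ge S_{n,i}h_n$ for all $i\le i_n$. Hence $\|u\|\ge n$ for every $n$, a contradiction.
\end{proof}

If $\lambda_1(b)<0$, this nonlinearity satisfies every hypothesis of Theorem~\ref{th.ex} except $\Sigma(b)>0$. So the threshold is sharp, including its endpoint.

\begin{corollary}\label{cor}
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Sigma(0)=\infty$.
\item For every $f$ satisfying \textup{(F1)--(F3)} and \eqref{BO}, equation \eqref{eq} has a strictly positive solution.
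\end{enumerate}
\end{corollary}
\begin{proof}
Assume (i). We may take for $b$ in (F1) a constant so large that $\lambda_1(a_0\wedge b)<0$. Then Theorem~\ref{th.ex} applies.

If (i) fails, apply Theorem~\ref{th.sharp} with a constant $b>\Sigma(0)$. The resulting $f$ satisfies \eqref{BO}, since $\lambda_1(a_0)\le\lambda_1(b)\le\Sigma(b)<0$.
\end{proof}

\section{Necessity and uniqueness with unbounded slope at zero}\label{s7}

We need a resolvent form of Kato's inequality; compare \cite{A} and \cite{K}.

\begin{lemma}\label{kato}
Let $c\in L^\infty$ with $\lambda_1(c)>0$. Let $\xi\in L^p$, and let $\rho\ge0$ satisfy $R\rho\in L^p$. If $-Lz=F\le cz+\xi+\rho$, then
\[
z^+\le G_c(\one_{\{z>0\}}\xi)+G_c\rho .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{comp}(i), $z\le G_{c-\alpha}(\alpha z+\xi+\rho)$ for $\alpha>0$. Hence
\[
z^+-\alpha G_{c-\alpha}z^+\le\one_{\{z>0\}}G_{c-\alpha}\xi+G_{c-\alpha}\rho .
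\]
Apply $\alpha G_c$, and use $\alpha G_cG_{c-\alpha}=G_c-G_{c-\alpha}$. This gives
\[
\alpha G_{c-\alpha}z^+\le G_c(\one_{\{z>0\}}\alpha G_{c-\alpha}\xi)+G_c\rho .
\]
Now let $\alpha\to\infty$.
\end{proof}

Consider the following monotonicity condition.
\begin{enumerate}
\item[(M)] The quotient $q(x,y):=f(x,y)/y$ is non-increasing in $y>0$. It is strictly decreasing for $x$ in a set $B$ with $m(B)>0$.
\end{enumerate}

\begin{theorem}\label{th.uniq}
Assume \textup{(F1)--(F3)}, \textup{(M)} and $\Sigma(b)>0$. If \eqref{eq} has a strictly positive solution, then $\lambda_1(a_\infty)>0$. Moreover, this solution is unique and $\lambda_1(a_0)<0$, provided that one of the following holds:
\begin{enumerate}
\item[\rm(U1)] $a_0\le b$;
\item[\rm(U2)] $\lambda_1(b)<0$, and $y\mapsto y^{-\gamma}(f(x,y)-b(x)y)^+$ is non-increasing for some $\gamma\in(0,1)$ independent of $x$;
\item[\rm(U3)] $\int\xi R\eta\,dm=\int\eta R\xi\,dm<\infty$ for all $\xi,\eta\in L^p_+$.
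\end{enumerate}
\end{theorem}

By Theorem~\ref{th.ex} and Corollary~\ref{cor}, condition \eqref{BO} is then necessary and sufficient under (U1). The same is true under (U2) or (U3) when $\Sigma(0)=\infty$.

If the resolvent is compact, then $s(L)>-\infty$ by de Pagter's theorem \cite{dP}. So every large constant $b$ satisfies $\lambda_1(b)<0<\Sigma(b)$. The monotonicity in (U2) holds whenever $f=\rho(x)y^\gamma+f_1(x,y)$, where $\rho\ge0$ and $f_1/y$ is non-increasing and at most $b$.

\begin{proof}
For a strictly positive solution $u$ write $q_u:=q(\cdot,u)$. Since $u\le Rf^+(\cdot,u)$, Lemma~\ref{F3}(ii) shows that $q_u^-$ is regular. We have $a_\infty\le q_u\le a_0$, and both inequalities are strict on $B$.

Fix $\delta>0$ such that $b':=b+\delta$ satisfies $\Sigma(b')>0$. We use Proposition~\ref{PF} with $b'$ in place of $b$. The function $u$ is $(q_u\wedge b')$-supermedian, so
\begin{equation}\label{star}
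\lambda_1(q_u\wedge b')\ge0 .
\end{equation}

\textbf{Step 1. The slope at infinity.} The potential $a:=a_\infty\vee\big((q_u\wedge b')-1\big)$ has regular negative part. It is at most $q_u\wedge b'$, with strict inequality on $B$. By \eqref{star} and Proposition~\ref{PF}(vi),
\[
\lambda_1(a_\infty)\ge\lambda_1(a)>0 .
\]
Proposition~\ref{max} now provides a largest solution. From here on $u$ denotes this solution, and $v\le u$ is any strictly positive solution. Put $F:=f(\cdot,u)$ and $F':=f(\cdot,v)$. Note that $q_v\ge q_u$.

\textbf{Step 2. Uniqueness.} It suffices to show that $q_v=q_u$. Indeed, in that case $z:=u-v\ge0$ vanishes on $B$ and satisfies $-Lz=q_uz$. Hence $z\ge G_{-q_u^--1}z$, and Lemma~\ref{reg}(ii) forces $z=0$.

\emph{The case $q_u\le b$.} This case includes (U1). The function $u$ is $q_u$-submedian, so $\lambda_1(q_u)\le0$. By \eqref{star} for $v$ and Proposition~\ref{PF}(vi), $q_u=q_v\wedge b'$. Since $q_u<b'$, this gives $q_v=q_u$.

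\emph{The case \textup{(U3)}.} The symmetry of $R$ extends to all positive measurable functions. Put $g:=F^++(F')^+\in L^p$. Then $RF^\pm$ and $R(F')^\pm$ are bounded by $Rg$. Thus, for all choices of signs,
\[
\int F^\pm R(F')^\pm\,dm\le\int F^\pm Rg\,dm=\int g\,RF^\pm\,dm\le\int g\,Rg\,dm<\infty .
\]
Symmetry therefore gives $\int Fv\,dm=\int F'u\,dm$. This says that $\int uv(q_v-q_u)\,dm=0$, so $q_v=q_u$.

\emph{The case \textup{(U2)}.} By the first case we may assume that $\sigma:=(F-bu)^+$ is nonzero. Note that $\sigma\le h$. Put $a:=q_u\wedge b$ and $w:=v/u\in(0,1]$. Since $a\ne q_u\wedge b'$, \eqref{star} and Proposition~\ref{PF}(vi) give $\lambda_1(a)>0$. By (M) and (U2),
\[
F=au+\sigma,\qquad F'\ge av+w^\gamma\sigma .
\]
In particular $G_a\sigma\le u$, by Lemma~\ref{comp}.

Let $0<t\le1$, $z:=tu-v$ and $a_k:=a\vee(-k)$. Since $-z\le u$, for large $k$ we have
\[
tF-F'\le a_kz+(t-w^\gamma)\sigma+F^-\one_{\{a<-k\}} .
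\]
Apply Lemma~\ref{kato} and let $k\to\infty$. This yields
\begin{equation}\label{level}
u\,(t-w)^+\le G_a\big(\one_{\{w<t\}}(t-w^\gamma)\,\sigma\big).
\end{equation}
On $(0,1]$ consider the measure
\[
\mu(dt):=\gamma(1-\gamma)t^{-1-\gamma}\,dt+(1-\gamma)\delta_1(dt).
\]
It satisfies $\mu((s,1])=(1-\gamma)s^{-\gamma}$ for $0<s<1$. With $\Theta:=1-w^{1-\gamma}$, we compute
\[
\int(t-w)^+\,\mu(dt)=\Theta,\qquad\int\one_{\{w<t\}}(w^\gamma-w)\,\mu(dt)=(1-\gamma)\Theta .
\]
Both integrals are bounded. So we may integrate \eqref{level} against $\mu$, using Fubini's theorem after pairing with a positive functional. We obtain
\[
u\Theta\le\gamma\,G_a(\Theta\sigma)\le\gamma\|\Theta\|_\infty u .
\]
Since $\gamma<1$, it follows that $\Theta=0$, that is, $v=u$.

\textbf{Step 3. The slope at zero.}

\emph{The case \textup{(U1)}.} We have $\lambda_1(q_u)\le0$, $q_u\le a_0\le b$ and $q_u\ne a_0$. Proposition~\ref{PF}(vi) gives $\lambda_1(a_0)<0$.

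\emph{The case \textup{(U2)}.} We may assume that $B_0:=\{a_0>b\}$ has positive measure. By (U2), $a_0=\infty$ on $B_0$. Put
\[
\theta:=-\lambda_1(b)>0,\qquad c:=b-\theta,\qquad V:=a_0^-+\|c\|_\infty .
\]
Then $\lambda_1(c)=0$ and $V$ is regular. Suppose $\lambda_1(a_0)\ge0$. Then $\lambda_1(n\theta\one_{B_0}-V)\ge0$ for all $n$. By Lemma~\ref{holder}, the potentials
\[
c_n:=\Big(1-\frac1n\Big)c+\frac1n\big(n\theta\one_{B_0}-V\big)=c+\theta\one_{B_0}-\frac{V+c}n
\]
satisfy $\lambda_1(c_n)\ge0$. They increase to $c+\theta\one_{B_0}\le b$. By Proposition~\ref{PF}(v), $\lambda_1(c+\theta\one_{B_0})\ge0$. This contradicts Proposition~\ref{PF}(vi).

\emph{The case \textup{(U3)}.} Put $W:=1+q_u^-$, $S:=G_{-W}$ and $\sigma:=(1+q_u^+)u\in L^p$. By Lemma~\ref{comp}, $u=S\sigma$.

The operator $S$ is symmetric. To see this, suppose first that $W$ is bounded, and let $z=S\xi$ and $z'=S\eta$. Then $z=R(\xi-Wz)$ and $z'=R(\eta-Wz')$. So (U3) gives
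\[
\int(\xi-Wz)z'\,dm=\int(\eta-Wz')z\,dm,
\]
which is the claim. The general case follows by truncation.

Suppose $\lambda_1(a_0)\ge0$. Put $U:=a_0+W\ge1$ and $U_k:=(U\wedge k)-1/k$ for $k\ge2$. Then $\lambda_1(U_k-W)>0$, so there is a bounded $c\ge U_k-W$ with $\lambda_1(c)>0$. By Lemma~\ref{comp}, the function $\varphi:=G_c\phi\gg0$ satisfies $S\omega\le\varphi$, where $\omega:=U_k\varphi$.

We now apply Schur's test. For positive $\xi\in L^p\cap L^2$ we have $(S\xi)^2\le\varphi\,S(\xi^2/\omega)$. Hence
\[
\int U_k(S\xi)^2\,dm\le\int\omega\,S(\xi^2/\omega)\,dm=\int\frac{\xi^2}{\omega}\,S\omega\,dm\le\int\frac{\xi^2}{U_k}\,dm .
\]
By the Cauchy--Schwarz inequality, $\int\xi S\xi\,dm\le\int\xi^2/U_k\,dm$. Let $k\to\infty$, and then let $\xi\uparrow\sigma$. We obtain
\[
\int\sigma u\,dm\le\int\frac{\sigma^2}U\,dm=\int\sigma u\,\frac{q_u+W}{a_0+W}\,dm .
\]
The left-hand side is finite by (U3). The last quotient is at most one, and it is less than one on $B$. This is a contradiction.
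\end{proof}

Finally, we show that a restriction on $a_0$ cannot be avoided, even when the resolvent is compact.

\begin{theorem}\label{th.ball}
Let $L$ be the Dirichlet Laplacian on $L^p$ of the unit ball in $\mathbb R^d$, $d\ge3$.
\begin{enumerate}[\rm(i)]
\item Let $p\ge2d/(d+2)$, and let $f$ satisfy \textup{(F1)--(F3)} and \textup{(M)}. Then \eqref{eq} has a strictly positive solution if and only if \eqref{BO} holds, and this solution is unique.
\item Let $1\le p<2d/(d+2)$. There is an $f\ge0$ satisfying \textup{(F1)--(F3)}, with $f(x,0)=0$ and $f(x,y)/y$ strictly decreasing, such that $\lambda_1(a_0)>0$ and \eqref{eq} has uncountably many strictly positive solutions.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The resolvent is compact, and Sobolev's inequality gives (U3). Apply Corollary~\ref{cor} and Theorem~\ref{th.uniq}.

(ii) Put $r:=|x|$ and $\beta:=(d-2)/2$. Choose $\varepsilon\in(0,\beta)$ with $p(\beta+2+2\varepsilon)<d$. Let
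\[
V:=(\beta^2-\varepsilon^2)\,r^{-2},\qquad f(x,y):=\frac{Vy}{1+r^{\beta+2\varepsilon}y}.
\]
Then $0\le f\le Vr^{-\beta-2\varepsilon}\in L^p$, so (F1)--(F3) hold. Also $f$ is increasing in $y$, $f/y$ is strictly decreasing, and $a_0=V$. The principal eigenvalue of a bounded potential in the ball does not depend on $p$. Hardy's inequality therefore gives
\[
\lambda_1(a_0)\ge\varepsilon^2\beta^{-2}\lambda_1(0)>0 .
\]

For $0<t\le\varepsilon^2/\beta^2$ define
\[
\underline u:=t\,(r^{-\beta-\varepsilon}-r^{-\beta}),\qquad\bar u:=t\,(r^{-\beta-\varepsilon}-r^{-\beta+\varepsilon}).
\]
Then $0\ll\underline u\le\bar u$. For $s<d-2$ we have $-\Delta r^{-s}=s(2\beta-s)r^{-s-2}$ in the sense of distributions. Hence $\underline u$ and $\bar u$ belong to $\mathcal D(L)$, and
\begin{align*}
-L\bar u&=V\bar u\ge f(\cdot,\bar u),\\
-L\underline u&=V\underline u-t\varepsilon^2r^{-\beta-2}\le V\underline u-Vr^{\beta+2\varepsilon}\underline u^2\le f(\cdot,\underline u).
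\end{align*}
The increasing map $w\mapsto Rf(\cdot,w)$ thus preserves $[\underline u,\bar u]$. Monotone iteration yields a solution $u_t$ in this interval. Since $r^{\beta+\varepsilon}u_t\to t$ as $r\to0$, different values of $t$ give different solutions.
\end{proof}

\end{document}
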